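\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\Dn}{\mathcal{D}^n(\nu)}
\newcommand{\Ma}{\mathcal{M}(\overline{a})}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Arbitrarily weighted Dirichlet spaces which are $\mathcal{H}(b)$]{Dirichlet spaces with arbitrary weights which are de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coincidence of a de Branges--Rovnyak space $\Hb$ with a weighted Dirichlet space, up to equivalence of norms, is understood when the weight is harmonic or superharmonic. We remove the restriction on the weight. For every symbol $b$, every finite positive measure $\nu$ on the disk and every $n\geq1$, we determine when $\Hb=\{f\in H^2\colon f^{(n)}\in L^2(\nu)\}$. The answer consists of a corona condition, a Muckenhoupt-type condition and a sampling condition in a standard Bergman space. It follows that $\Hb$ has a description of this kind exactly when $b$ and its Pythagorean mate form a corona pair and $1-|b|^2$ is an $A_\infty$ weight. We also characterize the weights whose Dirichlet space equals some $\Hb$, which answers a question of Mashreghi and Ransford. As an application, $\mathcal{H}((1+u)/2)$ is a weighted Dirichlet space for every one-component inner function $u$.
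\end{abstract}

\maketitle

\section{Introduction}

This article compares two families of Hilbert spaces of analytic functions on the unit disk $\D$: the de Branges--Rovnyak spaces $\Hb$ and the weighted Dirichlet spaces. A space of the first family is given by its reproducing kernel, and it is often hard to decide whether a function belongs to it. In the second family, membership is the convergence of an area integral of $|f'|^2$. The best known weights are the harmonic ones, which give Richter's spaces $\mathcal{D}_\mu$ \cite{Richter}, and the superharmonic ones, studied by Aleman \cite{Aleman}.

The two families were first linked by Sarason \cite{Sarason97}, who identified the local Dirichlet spaces isometrically with $\Hb$ spaces. All isometric identifications were then found, in \cite{CGR} for harmonic weights, in \cite{EKKMR} for superharmonic weights, and by Mashreghi and Ransford \cite{MR} for arbitrary integrable weights. Equality as sets is more flexible. Its study was begun by Costara and Ransford \cite{CR}, who showed that it occurs for finitely supported $\mu$; see also \cite{Pouliasis}. Bellavita, Dellepiane, Hartmann and Mashreghi \cite{BDHM} characterized the identity $\Hb=\mathcal{D}_\mu$ for $b=(1+u)/2$ with $u$ a one-component inner function, and so obtained examples with infinite support. The case of a general symbol and a harmonic weight was subsequently settled in \cite{BDL}, a work that we know only through the account given by Luo \cite{Luo}. Luo extended the result to superharmonic weights. His statement, recalled as Theorem \ref{T:known} below, is the most general one of which we are aware.

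For general weights, the problem of equality as sets is raised in the closing remark of \cite{MR}. We solve it here. The weight may be replaced by any finite measure on $\D$, and $f'$ by a derivative of any order $n\geq1$. Already for $n=1$ this produces spaces $\Hb$ which no superharmonic weight describes. The analogous problem of order zero, that is, the existence of an equivalent $L^2$ norm on $\Hb$, was solved in \cite{BFGHR} and leads to the Muckenhoupt class $A_2$. In positive order the relevant class turns out to be $A_\infty$. A different notion of higher order, based on local Dirichlet integrals, is related to $\Hb$ spaces in \cite{LGR}.

For a general weight there are no local Dirichlet integrals to work with. Our substitute is an identity which writes the $n$th derivative of a dilation of $f$ in terms of the $n$th derivatives of the backward shifts of $f$. It forces dilations to be uniformly bounded on any $\Hb$ of Dirichlet type, and this in turn restricts $b$. A second ingredient is a lower bound for the mass of the measure on hyperbolic balls, which we obtain by looking at regions where the Pythagorean mate is almost constant.

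We end with some notation. The measures $m$ on $\T=\partial\D$ and $A$ on $\D$ are normalized length and area. We put $\varrho(z)=1-|z|^2$ and $dA_\beta=\varrho^\beta dA$, and $A^2_\beta$ is the space of analytic functions in $L^2(A_\beta)$. For an arc $I$, we write $|I|=m(I)$ and $\av{g}{I}=|I|^{-1}\int_I g\,dm$. The norm and inner product of $H^2$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$, and $f_r(z)=f(rz)$. Constants implied by $\lesssim$ and $\asymp$ may depend on the symbol, the measure and the order, but not on the functions, points or arcs that vary.

\section{Main results}\label{S:main}

We first introduce the objects that appear in the statements. Let $n\geq1$ and let $\nu$ be a finite positive Borel measure on $\D$. We define
\[
\Dn=\Big\{f\in H^2\colon \|f\|_{\Dn}^2:=\|f\|_2^2+\int_\D|f^{(n)}|^2\,d\nu<\infty\Big\},
\]
and we set $\tn=\nu+A_{2n-1}$. The added term accounts for the $H^2$ part of the norm. If $n=1$ and $\nu$ has as its density the Poisson integral of a measure $\mu$ on $\T$, then $\Dn=\mathcal{D}_\mu$.

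Arcs are half-open or equal to $\T$. For an arc $I$ with midpoint $\zeta_I$, let
\[
z_I=(1-|I|)\zeta_I,\qquad S(I)=\{r\zeta\colon \zeta\in I,\ 0<1-r\leq|I|\}.
\]
Every point of $\D$ is of the form $z_I$. A positive measurable function $v$ on $\D$ is called \emph{regular} if $v(z)\asymp v(\lambda)$ whenever the hyperbolic distance from $z$ to $\lambda$ is at most $1$. The same then holds for any other fixed bound on the distance. A measure $\kappa$ on $\D$ is \emph{sampling} for $A^2_\beta$ if $\int|F|^2d\kappa\asymp\|F\|^2_{A^2_\beta}$ for all $F\in A^2_\beta$.

A function $b$ in the closed unit ball of $H^\infty$ is non-extreme when $\log(1-|b|^2)\in L^1(\T)$. Its \emph{Pythagorean mate} is then the outer function $a$ with $a(0)>0$ and $|a|^2=1-|b|^2$ a.e.\ on $\T$. Here is our main result.

\begin{theorem}\label{T:main}
Let $b$ belong to the closed unit ball of $H^\infty$, let $n\geq1$, and let $\nu$ be a finite positive Borel measure on $\D$. Then
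\[
\Hb=\Dn
\]
if and only if $b$ is non-extreme and its Pythagorean mate $a$ satisfies
\begin{gather}
\inf_{z\in\D}\big(|a(z)|+|b(z)|\big)>0,\tag{C}\label{C}\\
\sup_I\frac1{|I|^{2n+2}}\int_I|a|^2\,dm\int_{S(I)}\frac{dA_{2n-1}}{|a|^2}<\infty,\tag{$\mathrm{B}_n$}\label{B}\\
|a|^2\,d\tn\ \text{ is sampling for }A^2_{2n-1}.\tag{S}\label{S}
\end{gather}
If $d\tn=v\,dA$ with $v$ regular, then \eqref{S} may be replaced by the pointwise condition $|a|^2v\asymp\varrho^{2n-1}$.
\end{theorem}

Sampling measures for the standard Bergman spaces were described by Luecking \cite{Luecking}; we shall not need his description. For superharmonic weights, $(\mathrm{B}_1)$ follows from the pointwise condition. Theorem \ref{T:main} then reduces to the theorem of \cite{BDL,Luo}, which contains the characterization of \cite{BDHM}; see Subsection \ref{SS:super}. That criterion amounts to \eqref{C} together with the comparability of the two norms on Cauchy kernels. In Subsection \ref{SS:lattice} we show that it is not sufficient for general measures.

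One step in the proof is the following description of the range of a co-analytic Toeplitz operator.

\begin{theorem}\label{T:range}
Let $a$ be a bounded outer function satisfying \eqref{B}. Then
\[
T_{\overline a}H^2=\{f\in\operatorname{Hol}(\D)\colon f^{(n)}/a\in A^2_{2n-1}\}.
\]
\end{theorem}

Conditions \eqref{C} and \eqref{B} do not involve $\nu$. Hence we can say exactly which de Branges--Rovnyak spaces are of Dirichlet type.

\begin{corollary}\label{C:symbols}
Let $b$ belong to the closed unit ball of $H^\infty$.
\begin{enumerate}[(i)]
\item Given $n\geq1$, we have $\Hb=\Dn$ for some $\nu$ if and only if $b$ is non-extreme and \eqref{C} and \eqref{B} hold. In that case,
\begin{equation}\label{E:norm}
\|f\|_{\Hb}^2\asymp\sum_{k<n}|\widehat f(k)|^2+\int_\D|f^{(n)}(z)|^2\frac{(1-|z|^2)^{2n-1}}{|a(z)|^2}\,dA(z),
\end{equation}
and $\Hb$ consists of all analytic $f$ for which the right side is finite.
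\item We have $\Hb=\Dn$ for some $n$ and some $\nu$ if and only if $b$ is non-extreme, \eqref{C} holds, and $1-|b|^2$ is an $A_\infty$ weight on $\T$.
\end{enumerate}
\end{corollary}

In the opposite direction, we attach to $\nu$ and $n$ the potential
\[
W(\lambda)=\int_\D\frac{1-|\lambda|^2}{|1-\overline\lambda z|^{2n+2}}\,d\tn(z),\qquad\lambda\in\D.
\]
For $n=1$ and absolutely continuous $\nu$, the next theorem answers the question of \cite{MR}.

\begin{theorem}\label{T:measures}
The space $\Dn$ equals $\Hb$ for some $b$ if and only if the following two conditions hold.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for every arc $I$ and $1-|I|\leq r<1$,
\[
\frac1{|I|}\int_I\frac{W(z_I)}{W(r\zeta)}\,dm(\zeta)\leq C,\qquad
\frac1{|I|}\int_I\log\frac{W(r\zeta)}{W(z_I)}\,dm(\zeta)\leq C.
\]
\item The measure $W^{-1}d\tn$ is sampling for $A^2_{2n-1}$.
\end{enumerate}
If $\tn$ has a regular density, then (ii) follows from (i).
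\end{theorem}

Finally, we return to the symbols of \cite{BDHM}. That paper exhibits one-component inner functions $u$ for which $\mathcal{H}((1+u)/2)$ is not a space $\mathcal{D}_\mu$. The obstruction disappears once the weight is allowed to be non-harmonic.

\begin{corollary}\label{C:inner}
Let $u$ be a nonconstant inner function and $b=(1+u)/2$. Then
\[
\Hb=\Big\{f\in\operatorname{Hol}(\D)\colon\int_\D|f'(z)|^2\frac{1-|z|^2}{|1-u(z)|^2}\,dA(z)<\infty\Big\}
\]
if and only if $|1-u|^2\in A_\infty$. This holds for every one-component $u$.
\end{corollary}

Section \ref{S:prelim} collects background and two lemmas. Theorem \ref{T:range} is proved in Section \ref{S:range}. The proof of Theorem \ref{T:main} occupies Sections \ref{S:nec} to \ref{S:end}, and Corollary \ref{C:symbols} is deduced at the end of Section \ref{S:end}. Section \ref{S:measures} contains the proof of Theorem \ref{T:measures}. Section \ref{S:examples} gives examples and the proof of Corollary \ref{C:inner}.

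\section{Preliminaries}\label{S:prelim}

\subsection{De Branges--Rovnyak spaces}
Let $c_\lambda(z)=(1-\overline\lambda z)^{-1}$. The space $\Hb$ has reproducing kernel $k^b_\lambda=(1-\overline{b(\lambda)}b)c_\lambda$. We write $Lf=(f-f(0))/z$ for the backward shift, $T_g$ for the Toeplitz operator with symbol $g$, and $\Ma=T_{\overline a}H^2$. The following facts can be found in \cite{SarasonBook} and \cite{FM}.
\begin{enumerate}
\item[(H1)] $\Hb$ is contractively contained in $H^2$, and $L$ is a contraction on $\Hb$.
\item[(H2)] If $b$ is extreme, then $c_\lambda\in\Hb$ only when $b(\lambda)=0$.
\item[(H3)] If $b$ is non-extreme, then $f\in H^2$ lies in $\Hb$ if and only if $T_{\overline b}f=T_{\overline a}f^+$ for some $f^+\in H^2$. The function $f^+$ is unique, and $\|f\|_{\Hb}^2=\|f\|_2^2+\|f^+\|_2^2$.
\item[(H4)] If $b$ is non-extreme, then $\Ma\subseteq\Hb$ and $\|T_{\overline a}g\|_{\Hb}\leq\|g\|_2$. If \eqref{C} holds, then $\Hb=\Ma$.
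\end{enumerate}
For non-extreme $b$, put $\phi=b/a$. By (H3), $c_\lambda^+=\overline{\phi(\lambda)}c_\lambda$, so that
\begin{equation}\label{E:cauchyHb}
\|c_\lambda\|_{\Hb}^2=\frac{1+|\phi(\lambda)|^2}{\varrho(\lambda)}.
\end{equation}
If $f\in H^2$ and $0<r<1$, then $f_r=\int_\T f(\zeta)c_{r\zeta}\,dm(\zeta)$ as an $H^2$-valued integral. Hence $f_r\in\Hb$ with $(f_r)^+=\int_\T f(\zeta)\overline{\phi(r\zeta)}c_{r\zeta}\,dm(\zeta)$, that is,
\begin{equation}\label{E:plus}
\langle(f_r)^+,F\rangle=\langle f,(\phi F)_r\rangle,\qquad F\in H^2.
\end{equation}

\subsection{Weighted Dirichlet spaces}
By Fatou's lemma $\Dn$ is complete. The closed graph theorem therefore shows that the set equality $\Hb=\Dn$ implies equivalence of the norms. A computation with Taylor coefficients gives
\begin{equation}\label{E:Dnorm}
\|f\|_{\Dn}^2\asymp\sum_{k<n}|\widehat f(k)|^2+\int_\D|f^{(n)}|^2\,d\tn.
\end{equation}
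For $0<\eta<1$ we write
\[
S_\eta(I)=\{z\in S(I)\colon1-|z|>\eta|I|\},\qquad R(I)=S_{1/2}(I).
\]
The \emph{dyadic subarcs} of $I$ are $I$ and the arcs obtained from it by repeated bisection. As $J$ runs over them, the sets $R(J)$ partition $S(I)$. For fixed $\eta$, a regular function is comparable on $S_\eta(I)$ to its value at $z_I$.

\begin{lemma}\label{L:W}
The potential $W$ is regular and bounded below. Moreover, for all $z,\lambda\in\D$ and all arcs $I$,
\begin{gather}
\|c_\lambda\|_{\Dn}^2\asymp W(\lambda)/\varrho(\lambda),\label{E:cauchyD}\\
W(z)\lesssim\frac{|1-\overline\lambda z|^{2n+2}}{\varrho(\lambda)\varrho(z)^{2n+1}}\,W(\lambda),\label{E:growth}\\
\tn(S(I))\lesssim|I|^{2n+1}W(z_I).\label{E:upper}
\end{gather}
\end{lemma}

\begin{proof}
The standard estimate $\int|1-\overline\lambda z|^{-2n-2}dA_{2n-1}(z)\asymp1/\varrho(\lambda)$ gives $W\gtrsim1$. By \eqref{E:Dnorm}, $\|c_\lambda\|^2_{\Dn}\asymp1+|\lambda|^{2n}W(\lambda)/\varrho(\lambda)$. Since $W\asymp1$ for $|\lambda|\leq1/2$, we get \eqref{E:cauchyD}. For $\xi\in\overline\D$,
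\[
|1-\overline\lambda\xi|\leq|1-\overline z\xi|+|z-\lambda|\leq\frac{2|1-\overline\lambda z|}{1-|z|}\,|1-\overline z\xi|.
\]
This gives \eqref{E:growth}, and hence regularity. Finally, \eqref{E:upper} holds because $|1-\overline{z_I}z|\lesssim|I|$ on $S(I)$.
\end{proof}

\subsection{Muckenhoupt weights}
A weight $w$ on $\T$ belongs to $A_\infty$ if and only if $\av{w}{I}\lesssim\exp\av{\log w}{I}$ for all arcs $I$; see \cite{Hruscev}. We use the following standard properties of BMO \cite[Chapter VI]{Garnett}. Conjugation preserves BMO. The Poisson integral of $g\in\mathrm{BMO}$ satisfies
\begin{equation}\label{E:BMO}
|P[g](z)-\av{g}{I}|\lesssim1+\log\frac{|I|}{1-|z|},\qquad z\in S(I).
\end{equation}
If $h\in\mathrm{BMOA}$, then $h$ is a Bloch function and $|h'|^2dA_1$ is a Carleson measure.

Descriptions of $A_\infty$ through the associated outer function appear in the work of Aleman and Pel\'aez \cite{AP}. We prove the version that we need.

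\begin{lemma}\label{L:Ainfty}
Let $a$ be a bounded outer function and let $w=|a|^2$ on $\T$. The following are equivalent.
\begin{enumerate}[(i)]
\item $w\in A_\infty$.
\item There is $\beta\geq0$ such that $\av{w}{I}\lesssim\big(|I|/(1-|z|)\big)^\beta|a(z)|^2$ for all arcs $I$ and all $z\in S(I)$.
\item Condition \eqref{B} holds for some $n\geq1$.
\end{enumerate}
In this case $\log a\in\mathrm{BMOA}$, $|a|$ is regular, and $|a(z_I)|^2\asymp\av{w}{I}$.
\end{lemma}

\begin{proof}
Assume (i). The function $g=\log w-\av{\log w}{I}$ has mean zero on $I$, so $\av{|g|}{I}\leq2\av{e^g}{I}\lesssim1$. Thus $\log w\in\mathrm{BMO}$, so $\log a\in\mathrm{BMOA}$ and $|a|$ is regular. By (i) and Jensen's inequality, $\av{w}{I}\asymp\exp\av{\log w}{I}$. Since $\log|a|^2=P[\log w]$, estimate \eqref{E:BMO} gives both (ii) and $|a(z_I)|^2\asymp\av{w}{I}$.

Assume (ii). Fix $I$, put $z=z_I$, and let $I_k$ be the concentric arc of length $\min(2^k|I|,1)$. Let $g=\log(w/|a(z)|^2)$ and $g_+=\max(g,0)$. By Jensen's inequality,
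\[
\av{g_+}{I_k}\leq\log\big(1+\av{w}{I_k}/|a(z)|^2\big)\lesssim1+k.
\]
The Poisson kernel satisfies $P_z\lesssim\sum_{k\geq0}2^{-k}|I_k|^{-1}\chi_{I_k}$, whence $P[g_+](z)\lesssim1$. As $a$ is outer, $P[g](z)=0$. Therefore $\av{|g|}{I}\lesssim P[|g|](z)\lesssim1$. It follows that $\av{w}{I}\lesssim|a(z)|^2\lesssim\exp\av{\log w}{I}$, which is (i).

If (ii) holds and $2n>\beta$, then
\[
\av{w}{I}\int_{S(I)}\frac{dA_{2n-1}}{|a|^2}\lesssim|I|^\beta\int_{S(I)}\varrho^{2n-1-\beta}dA\lesssim|I|^{2n+1},
\]
which is \eqref{B}. Conversely, assume \eqref{B} and let $z\in S(I)$. The disk with center $z$ and radius $(1-|z|)/2$ lies in $S(I')$ for an arc $I'\supseteq I$ with $|I'|\lesssim|I|$. Since $|a|^{-2}$ is subharmonic,
\[
\frac{(1-|z|)^{2n+1}}{|a(z)|^2}\lesssim\int_{S(I')}\frac{dA_{2n-1}}{|a|^2}\lesssim\frac{|I|^{2n+1}}{\av{w}{I}}.
\]
This is (ii) with $\beta=2n+1$.
\end{proof}

We also need the weighted inequality for the area function. Let $\Gamma(\zeta)=\{z\in\D\colon|\zeta-z|<2(1-|z|)\}$.

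\begin{theorem}[Gundy--Wheeden \cite{GW}; see \cite{Dahlberg} for bounded domains]\label{T:GW}
If $w\in A_\infty$, then for all $G$ analytic in a neighborhood of $\overline\D$,
\[
\int_\T|G-G(0)|^2w\,dm\lesssim\int_\T\Big(\int_{\Gamma(\zeta)}|G'|^2dA\Big)w(\zeta)\,dm(\zeta).
\]
\end{theorem}

For such $G$, and for a bounded outer function $a$ with $|a|^2\in A_\infty$, this yields the known formula (compare \cite{AP})
\begin{equation}\label{E:LP}
\|aG\|_2^2\asymp|G(0)|^2+\int_\D|G'|^2|a|^2\,dA_1.
\end{equation}
Indeed, by Lemma \ref{L:Ainfty}, the integral of $|a|^2$ over the arc $\{\zeta\colon z\in\Gamma(\zeta)\}$ is $\lesssim\varrho(z)|a(z)|^2$. So Theorem \ref{T:GW} and Fubini's theorem give ``$\lesssim$''. For the converse, write $aG'=(aG)'-(\log a)'aG$ and use that $|(\log a)'|^2dA_1$ is a Carleson measure.

\section{Proof of Theorem \ref{T:range}}\label{S:range}

Both inclusions are proved by duality. Cauchy duality was used to study embeddings into $\Hb$ in \cite{MS}, and in combination with $\log a\in\mathrm{BMOA}$ in \cite{BDHM}. Condition \eqref{B} is a relative of the B\'ekoll\'e--Bonami condition, and the proof of the following lemma uses the dyadic method of Pott and Reguera \cite{PR}.

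Throughout this section $a$ satisfies \eqref{B}, so the conclusions of Lemma \ref{L:Ainfty} and \eqref{E:LP} are available. We put
\[
d\sigma=|a|^{-2}dA_{2n-1},\qquad d\tau=|a|^2dA_1.
\]
Taking $I=\T$ in \eqref{B} shows that $\sigma$ is finite.

\begin{lemma}\label{L:twoweight}
For all nonnegative $\psi\in L^2(\sigma)$ and $\theta\in L^2(\tau)$,
\[
\int_\D\int_\D\frac{\psi(\lambda)\theta(z)}{|1-\overline\lambda z|^{n+2}}\,d\sigma(\lambda)\,d\tau(z)\lesssim\|\psi\|_{L^2(\sigma)}\|\theta\|_{L^2(\tau)}.
\]
\end{lemma}

\begin{proof}
Write $w(I)=\int_I|a|^2dm$. By Lemma \ref{L:Ainfty},
\[
\tau(R(I))\asymp|I|^2w(I),\qquad\sigma(R(I))\asymp|I|^{2n+2}/w(I).
\]
Summing the first estimate over the dyadic subarcs gives $\tau(S(I))\asymp\tau(R(I))$, and \eqref{B} gives $\sigma(S(I))\asymp\sigma(R(I))$. Consequently,
\begin{equation}\label{E:boxes}
|I|^{-n-2}\sigma(S(I))\tau(S(I))\asymp\sigma(R(I))^{1/2}\tau(R(I))^{1/2}.
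\end{equation}

Consider the standard dyadic system on $\T$ and its rotation by $2\pi/3$. Every arc is contained in an arc of comparable length from one of these two systems. Hence, given $z,\lambda\in\D$, one of the systems contains an arc $I$ with $z,\lambda\in S(I)$ and $|I|\lesssim|1-\overline\lambda z|$. It is thus enough to estimate, for each system,
\[
\Sigma=\sum_I|I|^{-n-2}\int_{S(I)}\psi\,d\sigma\int_{S(I)}\theta\,d\tau.
\]
Let $\psi_I$ and $\theta_I$ be the averages of $\psi$ and $\theta$ over $S(I)$ with respect to $\sigma$ and $\tau$, respectively. Put $\psi^*=\sup_I\psi_I\chi_{S(I)}$ and $\theta^*=\sup_I\theta_I\chi_{S(I)}$. The sets $R(I)$ are disjoint, so \eqref{E:boxes} and the Cauchy--Schwarz inequality give
\[
\Sigma\lesssim\Big(\sum_I\psi_I^2\sigma(R(I))\Big)^{1/2}\Big(\sum_I\theta_I^2\tau(R(I))\Big)^{1/2}\leq\|\psi^*\|_{L^2(\sigma)}\|\theta^*\|_{L^2(\tau)}.
\]
Any two boxes of one system are nested or disjoint. The dyadic maximal theorem, which holds for arbitrary finite measures, finishes the proof.
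\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}]
Let $f=T_{\overline a}g$ with $g\in H^2$, so that
\[
f^{(n)}(\lambda)=n!\int_\T\frac{\overline{\zeta^na(\zeta)}\,g(\zeta)}{(1-\overline\zeta\lambda)^{n+1}}\,dm(\zeta).
\]
Given $\psi\in L^2(\sigma)$ with compact support in $\D$, the function
\[
G(z)=\int_\D\frac{\psi(\lambda)}{(1-\overline\lambda z)^{n+1}}\,d\sigma(\lambda)
\]
is analytic near $\overline\D$, and $\int f^{(n)}\overline\psi\,d\sigma=n!\langle g,z^naG\rangle$. We have $|G(0)|\lesssim\|\psi\|_{L^2(\sigma)}$, and Lemma \ref{L:twoweight} gives $\|G'\|_{L^2(\tau)}\lesssim\|\psi\|_{L^2(\sigma)}$. By \eqref{E:LP},
\[
\Big|\int_\D f^{(n)}\overline\psi\,d\sigma\Big|\lesssim\|g\|_2\|\psi\|_{L^2(\sigma)}.
\]
Hence $f^{(n)}\in L^2(\sigma)$, that is, $f^{(n)}/a\in A^2_{2n-1}$.

Conversely, suppose that $f^{(n)}/a\in A^2_{2n-1}$. Since $a$ is bounded, $f\in H^2$. For every polynomial $G$,
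\[
\langle L^nf,G\rangle=\frac1{n!}\int_\D f^{(n)}\,\overline{\big(zG'+(n+1)G\big)}\,dA_n.
\]
This is checked on $G=z^k$, using $\int|z|^{2k}dA_n=k!\,n!/(k+n+1)!$. The Cauchy--Schwarz inequality and \eqref{E:LP} now give
\[
|\langle L^nf,G\rangle|\lesssim\|f^{(n)}/a\|_{A^2_{2n-1}}\big(\|aG'\|_{A^2_1}+\|aG\|_{A^2_1}\big)\lesssim\|f^{(n)}/a\|_{A^2_{2n-1}}\|aG\|_2.
\]
So there is $g\in H^2$ with $\langle L^nf,G\rangle=\langle g,aG\rangle$ for all polynomials $G$. In other words, $L^nf=T_{\overline a}g=L^nT_{\overline a}(z^ng)$, and $f-T_{\overline a}(z^ng)$ is a polynomial of degree less than $n$. On the space of such polynomials $T_{\overline a}$ is triangular with diagonal entries $\overline{a(0)}\neq0$, and hence onto. Therefore $f\in T_{\overline a}H^2$.
\end{proof}

\section{Proof of Theorem \ref{T:main}: The corona and $A_\infty$ conditions}\label{S:nec}

The aim of this section is the following proposition.

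\begin{proposition}\label{P:nec}
If $\Hb=\Dn$, then $b$ is non-extreme, \eqref{C} holds, $|a|^2W\asymp1$ on $\D$, and $|a|^2\in A_\infty$.
\end{proposition}

Dilations are contractive on harmonically weighted Dirichlet spaces \cite{Sarason97}, but they need not be uniformly bounded on $\Hb$ \cite{CGR}. We first show that, for any Dirichlet-type norm, they are controlled by the backward shift.

\begin{lemma}\label{L:dilation}
For every $f\in\operatorname{Hol}(\D)$ and $0<r<1$,
\[
\|(f_r)^{(n)}\|_{L^2(\nu)}\leq2^{n+1}\sup_{j\geq0}\|(L^jf)^{(n)}\|_{L^2(\nu)}.
\]
\end{lemma}

\begin{proof}
Define $\gamma_j$ by
\[
\gamma(x)=\sum_{j\geq0}\gamma_jx^j=r^n\Big(\frac{1-x}{1-rx}\Big)^{n+1}.
\]
The moduli of the Taylor coefficients of $\frac{1-x}{1-rx}=1-(1-r)\sum_{j\geq1}r^{j-1}x^j$ add up to $2$. Hence $\sum_j|\gamma_j|\leq2^{n+1}$. We claim that
\begin{equation}\label{E:identity}
(f_r)^{(n)}(z)=\sum_{j\geq0}\gamma_jz^j(L^jf)^{(n)}(z),\qquad z\in\D.
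\end{equation}
For $f=z^k$ both sides vanish if $k<n$. If $k\geq n$, the claim reads
\[
r^k\binom kn=\sum_{j=0}^{k-n}\gamma_j\binom{k-j}{n},
\]
and it follows by comparing coefficients of $x^k$ in
\[
\frac{(rx)^n}{(1-rx)^{n+1}}=\gamma(x)\frac{x^n}{(1-x)^{n+1}}.
\]
For general $f$ we sum over $k$; the double series converges absolutely since $\binom{k-j}{n}\leq\binom kn$. The lemma follows from \eqref{E:identity} and Minkowski's inequality.
\end{proof}

The idea of reaching the corona condition through a bound for $b/a$ on a sublevel set of $b$ is due to \cite[Lemma 3.1]{BDL}, as reported in \cite{Luo}. We include a proof of this step.

\begin{lemma}\label{L:sublevel}
Let $b$ be non-extreme. If $b/a$ is bounded on $\Omega=\{z\in\D\colon|b(z)|<\varepsilon\}$ for some $\varepsilon>0$, then \eqref{C} holds.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\leq1/2$ and that $|b|\leq M|a|$ on $\Omega$, with $M\geq1$. Put $c=\varepsilon/(2M)$. Let $s=\log^+(c/|a|)$ on $\Omega$ and $s=0$ on $\D\setminus\Omega$. On $\D\cap\partial\Omega$ we have $|a|\geq2c$, so $s$ vanishes near this set. Thus $s$ is continuous and subharmonic in $\D$.

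Where $s>0$ we have $|a|^2+|b|^2<1/2$. Hence $s(r\zeta)\to0$ as $r\to1$, for a.e.\ $\zeta$. Moreover $0\leq s\leq\log(1/|a|)$, and the last function is the Poisson integral of an integrable function. The functions $s(r\,\cdot)$ are therefore uniformly integrable, and $\int_\T s(r\zeta)\,dm(\zeta)\to0$. These means are nondecreasing in $r$, so $s\equiv0$. That is, $|a|\geq c$ on $\Omega$.
\end{proof}

In the last part of the next proof, bounded dilations are turned into a condition on a weight. For weighted Hardy spaces, this idea goes back to Rosenblum \cite{Rosenblum}.

\begin{proof}[Proof of Proposition \ref{P:nec}]
Every $c_\lambda$ belongs to $\Dn$, so $b$ is non-extreme by (H2). From \eqref{E:cauchyHb} and \eqref{E:cauchyD} we get, as in \cite{CR},
\begin{equation}\label{E:test}
1+|\phi|^2\asymp W\quad\text{on }\D.
\end{equation}
By (H1), Lemma \ref{L:dilation} and the equivalence of the norms, $\|f_r\|_{\Hb}\lesssim\|f\|_{\Hb}$ uniformly in $r$. Then (H3) and \eqref{E:plus} yield
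\begin{equation}\label{E:key}
|\langle f,(\phi F)_r\rangle|\lesssim\|f\|_{\Hb}\|F\|_2,\qquad f\in\Hb,\ F\in H^2,\ 0<r<1.
\end{equation}
We apply this estimate twice. Both times, $\lambda\in\D$ is arbitrary, $r=(1+|\lambda|)/2$ and $t=\varrho(\lambda)$.

First, take $f=k^b_\lambda$ and $F=c_\lambda^{n+2}$. Then
\[
\|f\|_{\Hb}\leq t^{-1/2},\qquad\|F\|_2\lesssim t^{-n-3/2},\qquad|F(r\lambda)|\asymp t^{-n-2}.
\]
On the circle $|z|=r$, \eqref{E:test} and \eqref{E:growth} give $|\phi F|^2\lesssim t^{-2n-2}W(\lambda)|c_\lambda|^2$. Hence
\[
\|(\phi F)_r\|_2\lesssim t^{-n-3/2}W(\lambda)^{1/2}.
\]
Since $c_\lambda=k^b_\lambda+\overline{b(\lambda)}bc_\lambda$, we obtain
\begin{align*}
|\phi(r\lambda)F(r\lambda)|&\leq|\langle k^b_\lambda,(\phi F)_r\rangle|+|b(\lambda)|\,\|c_\lambda\|_2\|(\phi F)_r\|_2\\
&\lesssim t^{-n-2}\big(1+|b(\lambda)|W(\lambda)^{1/2}\big).
\end{align*}
The hyperbolic distance from $\lambda$ to $r\lambda$ is bounded. By regularity and \eqref{E:test},
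\[
W(\lambda)\asymp1+|\phi(r\lambda)|^2\lesssim1+|b(\lambda)|^2W(\lambda).
\]
So, for $\varepsilon$ small enough, $W$ is bounded on $\{|b|<\varepsilon\}$, and so is $\phi$. Lemma \ref{L:sublevel} gives \eqref{C}. Multiplying \eqref{E:test} by $|a|^2$, we get $|a|^2W\asymp1$.

Second, take $f=T_{\overline a}g$ with $g\in H^2$ arbitrary. By (H4) and \eqref{E:key}, $\|a(\phi F)_r\|_2\lesssim\|F\|_2$. Trivially $\|aF_r\|_2\leq\|F\|_2$, so that
\[
\int_\T|a(\zeta)|^2W(r\zeta)|F(r\zeta)|^2\,dm(\zeta)\lesssim\|F\|_2^2.
\]
Let $\lambda=z_I$ and $F=c_\lambda$. For $\zeta\in I$ we have $W(r\zeta)\asymp W(z_I)$ and $|F(r\zeta)|\asymp|I|^{-1}$, while $\|F\|_2^2\asymp|I|^{-1}$. Thus $\av{|a|^2}{I}\lesssim1/W(z_I)$. For $z\in S(I)$, \eqref{E:growth} now gives
\[
\av{|a|^2}{I}\lesssim\Big(\frac{|I|}{1-|z|}\Big)^{2n+1}\frac1{W(z)}\asymp\Big(\frac{|I|}{1-|z|}\Big)^{2n+1}|a(z)|^2.
\]
By Lemma \ref{L:Ainfty}, $|a|^2\in A_\infty$.
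\end{proof}

\section{Proof of Theorem \ref{T:main}: Necessity of \eqref{B}}\label{S:density}

Proposition \ref{P:nec} and Lemma \ref{L:Ainfty} give $(\mathrm{B}_N)$ for some $N$. To reach $N=n$, we show that a fixed proportion of $W(z_I)$ comes from the mass of $\tn$ within a bounded hyperbolic distance of $z_I$.

\begin{proposition}\label{P:density}
Let $a$ be a bounded outer function with $|a|^2\in A_\infty$ and $|a|^2W\asymp1$ on $\D$. Then there is $\eta\in(0,1)$ such that
\begin{equation}\label{E:density}
\tn(S_\eta(I))\asymp|I|^{2n+1}W(z_I)
\end{equation}
for all arcs $I$. Moreover, \eqref{B} holds.
\end{proposition}

\begin{proof}
The upper bound is \eqref{E:upper}. For the lower bound, let $h=\log a$, which is in $\mathrm{BMOA}$. Given an integer $p\geq1$, we call an arc $J$ \emph{$p$-flat} if $|h-h(z_J)|\leq1$ on the closure of $S_{2^{-p}}(J)$. On that closure we then have $W\asymp W(z_J)$, with constants independent of $p$.

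\emph{Step 1: there is $p$ such that every $p$-flat arc $J$ satisfies}
\begin{equation}\label{E:flat}
\tn(S_{2^{-p}}(J))\gtrsim|J|^{2n+1}W(z_J).
\end{equation}
Let $J$ be $p$-flat, let $2^{-p}\leq t\leq1$, and put $\lambda=(1-t|J|)\zeta_J$. Until $t$ and $p$ are chosen, all constants are independent of them. By flatness, $W(z_J)\lesssim W(\lambda)$. We split the integral defining $W(\lambda)$.

If $z\notin S(J)$, then $|1-\overline\lambda z|\gtrsim|J|$, and hence $|1-\overline{z_J}z|\leq|1-\overline\lambda z|+|J|\lesssim|1-\overline\lambda z|$. As $\varrho(\lambda)\asymp t\varrho(z_J)$, the contribution of $\D\setminus S(J)$ is $\lesssim tW(z_J)$.

On $S(J)$ the integrand is $\lesssim(t|J|)^{-2n-1}$. The set $S(J)\setminus S_{2^{-p}}(J)$ is the union of $2^p$ boxes $S(J')$ with $|J'|=2^{-p}|J|$, and $W(z_{J'})\asymp W(z_J)$ by flatness. By \eqref{E:upper}, this set has $\tn$-measure $\lesssim2^{-2np}|J|^{2n+1}W(z_J)$. Altogether, for some $C\geq1$,
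\[
W(z_J)\leq C\Big(t+\frac{2^{-2np}}{t^{2n+1}}\Big)W(z_J)+C\,\frac{\tn(S_{2^{-p}}(J))}{(t|J|)^{2n+1}}.
\]
Take $t=1/(4C)$, and then $p$ so large that $2^{-p}\leq t$ and $2^{-2np}\leq t^{2n+2}$. The first term on the right is at most $W(z_J)/2$, and \eqref{E:flat} follows. We fix this $p$.

\emph{Step 2: there is $q$ such that every arc $I$ has a $p$-flat dyadic subarc $J$ with $|J|\geq2^{-q}|I|$.}
Any point of the closure of $S_{2^{-p}}(J)$ can be joined to $z_J$, within that closure, by a path of length $\lesssim|J|$. So, if $J$ is not $p$-flat, the closure contains a point $\xi_J$ with $|h'(\xi_J)|\gtrsim1/|J|$. Let $\Delta_J$ be the disk with center $\xi_J$ and radius $2^{-p-1}|J|$. By subharmonicity,
\[
\int_{\Delta_J}|h'|^2dA_1\gtrsim|J|.
\]
Points $z\in\Delta_J$ satisfy $1-|z|\asymp|J|$ and $|z-\zeta_J|\lesssim|J|$. Hence the disks belonging to dyadic subarcs of $I$ have bounded overlap, and they lie within distance $\lesssim|I|$ of $\zeta_I$. If no dyadic subarc of length at least $2^{-q}|I|$ is $p$-flat, we sum over all these subarcs and use that $|h'|^2dA_1$ is a Carleson measure. This gives $(q+1)|I|\lesssim|I|$, which is false for large $q$.

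\emph{Step 3: conclusion.}
Put $\eta=2^{-p-q}$. Given $I$, take $J$ as in Step 2. Then $S_{2^{-p}}(J)\subseteq S_\eta(I)$, $|J|\asymp|I|$, and $W(z_J)\asymp W(z_I)$ by regularity. Thus \eqref{E:flat} implies \eqref{E:density}.

Now let $J$ run over all dyadic subarcs of $I$. Each point of $S(I)$ belongs to at most $p+q$ of the sets $S_\eta(J)$. By \eqref{E:density} and \eqref{E:upper},
\[
\int_{S(I)}\frac{dA_{2n-1}}{|a|^2}\asymp\sum_J|J|^{2n+1}W(z_J)\lesssim\sum_J\tn(S_\eta(J))\lesssim|I|^{2n+1}W(z_I).
\]
Since $W(z_I)\asymp|a(z_I)|^{-2}\asymp1/\av{|a|^2}{I}$, this is \eqref{B}.
\end{proof}

Note that, if $d\tn=v\,dA$ with $v$ regular, then $\tn(S_\eta(I))\asymp|I|^2v(z_I)$, and \eqref{E:density} becomes
\begin{equation}\label{E:regular}
v\asymp\varrho^{2n-1}W.
\end{equation}

\section{Proof of Theorem \ref{T:main}: The sampling condition}\label{S:end}

By Propositions \ref{P:nec} and \ref{P:density}, the equality $\Hb=\Dn$ implies that $b$ is non-extreme and that \eqref{C} and \eqref{B} hold. Assume these three properties from now on. It remains to show that the equality is equivalent to \eqref{S}.

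By (H4) and Theorem \ref{T:range},
\begin{equation}\label{E:description}
\Hb=\{f\in\operatorname{Hol}(\D)\colon f^{(n)}/a\in A^2_{2n-1}\}.
\end{equation}
The right side of \eqref{E:norm} defines a complete norm on this space which dominates the $H^2$ norm. So \eqref{E:norm} holds by the closed graph theorem.

Suppose that $\Hb=\Dn$. Given $F\in A^2_{2n-1}$, let $f$ satisfy $f^{(n)}=aF$ and $\widehat f(k)=0$ for $k<n$. Comparing \eqref{E:norm} with \eqref{E:Dnorm}, we get $\int|F|^2|a|^2d\tn\asymp\|F\|^2_{A^2_{2n-1}}$. This is \eqref{S}.

Conversely, suppose that \eqref{S} holds. Applying it to $F=f^{(n)}/a$ shows that $\Hb\subseteq\Dn$. Now let $f\in\Dn$. We do not yet know that $f^{(n)}/a\in A^2_{2n-1}$, so we approximate. Let $a_k$ be an outer function with modulus $\max(|a|,1/k)$ on $\T$. In $\D$ we have $|a_k|\geq\max(|a|,1/k)$ and $|a_k|\to|a|$ pointwise. Since $f\in H^2$, the function $f^{(n)}/a_k$ belongs to $A^2_{2n-1}$, and \eqref{S} gives
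\[
\|f^{(n)}/a_k\|_{A^2_{2n-1}}^2\lesssim\int_\D|f^{(n)}|^2\frac{|a|^2}{|a_k|^2}\,d\tn\leq\int_\D|f^{(n)}|^2d\tn.
\]
By Fatou's lemma and \eqref{E:description}, $f\in\Hb$.

Finally, let $d\tn=v\,dA$ with $v$ regular. The condition $|a|^2v\asymp\varrho^{2n-1}$ clearly implies \eqref{S}. It is necessary for the equality of spaces by Proposition \ref{P:nec} and \eqref{E:regular}. This completes the proof of Theorem \ref{T:main}.

\begin{proof}[Proof of Corollary \ref{C:symbols}]
The necessity in (i) is part of Theorem \ref{T:main}. For the sufficiency, take the finite measure $d\nu=|a|^{-2}dA_{2n-1}$ and use \eqref{E:description}. Formula \eqref{E:norm} was proved above. Part (ii) follows from (i) and Lemma \ref{L:Ainfty}.
\end{proof}

\section{Proof of Theorem \ref{T:measures}}\label{S:measures}

Suppose that $\Dn=\Hb$, and let $w=|a|^2$ on $\T$. By Proposition \ref{P:nec}, $|a|^2\asymp1/W$, so (ii) is \eqref{S}. By Lemma \ref{L:Ainfty}, for every arc $J$,
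\begin{equation}\label{E:means}
1/W(z)\asymp\av{w}{J}\asymp\exp\av{\log w}{J},\qquad z\in R(J).
\end{equation}
Given $I$ and $r$, divide $I$ into dyadic subarcs $J$ of equal length with $|J|/2<1-r\leq|J|$. Then $r\zeta\in R(J)$ for $\zeta\in J$. Averaging \eqref{E:means} over these arcs, we obtain
\[
\av{1/W(r\,\cdot)}{I}\asymp\av{w}{I},\qquad\av{\log W(r\,\cdot)}{I}=-\av{\log w}{I}+O(1).
\]
Together with \eqref{E:means} for $J=I$ and $z=z_I$, this gives (i).

Conversely, assume (i). Since $1/W$ is bounded, there are $r_k\to1$ such that $w_k=1/W(r_k\,\cdot)$ converges weak-$*$ in $L^\infty(\T)$ to some $w\geq0$. The first inequality in (i) gives $\av{w}{I}\leq C/W(z_I)$. Divide $I$ into $2^j$ equal arcs $J$. For large $k$, Jensen's inequality and the second inequality in (i) give
\[
2^{-j}\sum_J\log\av{w_k}{J}\geq\av{\log w_k}{I}\geq-\log W(z_I)-C.
\]
We let $k\to\infty$, and then $j\to\infty$. The step functions $\sum_J\chi_J\log\av{w}{J}$ are uniformly bounded above and converge a.e.\ on $I$ to $\log w$. By Fatou's lemma,
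\[
\av{\log w}{I}\geq-\log W(z_I)-C.
\]
Thus $\log w\in L^1(\T)$, $w\in A_\infty$, and $\av{w}{I}\asymp1/W(z_I)$.

Choose $c>0$ with $cw\leq1/2$. Let $a$ and $b$ be the outer functions, positive at the origin, with $|a|^2=cw$ and $|b|^2=1-cw$ on $\T$. Then $a$ is the Pythagorean mate of $b$, and \eqref{C} holds because $|b|^2\geq1/2$ in $\D$. Lemma \ref{L:Ainfty} gives $|a|^2W\asymp1$, so \eqref{B} holds by Proposition \ref{P:density}. If (ii) holds, then so does \eqref{S}, and $\Dn=\Hb$ by Theorem \ref{T:main}. When $\tn$ has a regular density, (ii) follows from \eqref{E:regular}. \qed

\section{Examples}\label{S:examples}

In this section, $\varphi_\lambda(z)=(\lambda-z)/(1-\overline\lambda z)$.

\subsection{Superharmonic weights}\label{SS:super}
We explain how the previously known criterion follows from Theorem \ref{T:main}. For a finite positive measure $\mu$ on $\overline\D$, let $\mathcal{D}_\mu=\mathcal{D}^1(U_\mu\,dA)$, where
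\[
U_\mu(z)=\int_\D\log\frac1{|\varphi_\xi(z)|^2}\frac{d\mu(\xi)}{\varrho(\xi)}+\int_\T\frac{\varrho(z)}{|1-\overline\xi z|^2}\,d\mu(\xi),
\]
and put $V_\mu(z)=\int_{\overline\D}|1-\overline\xi z|^{-2}d\mu(\xi)$.

\begin{theorem}[\cite{BDL} for $\mu$ on $\T$, \cite{Luo} in general]\label{T:known}
We have $\Hb=\mathcal{D}_\mu$ if and only if $b$ is non-extreme, \eqref{C} holds, and $|a|^2(1+V_\mu)\asymp1$ on $\D$.
\end{theorem}

The integrals $\int|g'|^2\log|z|^{-2}dA$ and $\int|g'|^2dA_1$ differ by at most a factor of $2$. Taking $g=f\circ\varphi_\xi$ and integrating in $\xi$, we see that $\mathcal{D}_\mu=\mathcal{D}^1(\nu)$ with $d\tn=(1+V_\mu)\,dA_1$. This density is regular. So we only have to check that $|a|^2(1+V_\mu)\asymp1$ implies $(\mathrm{B}_1)$.

For $z\in S(I)$ and $\xi\in\overline\D$ we have $|1-\overline\xi z|\lesssim|1-\overline\xi z_I|$. Hence $|a|\lesssim|a(z_I)|$ on $S(I)$, and therefore a.e.\ on $I$. Also,
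\[
\int_{S(I)}\frac{dA_1(z)}{|1-\overline\xi z|^2}\lesssim\frac{|I|^3}{|1-\overline\xi z_I|^2}.
\]
This is clear if $|1-\overline\xi z_I|$ exceeds a large multiple of $|I|$, and otherwise it follows from $\varrho(z)|1-\overline\xi z|^{-2}\leq2/|z-\xi|$. Integrating against $\mu$ gives $\int_{S(I)}|a|^{-2}dA_1\lesssim|I|^3|a(z_I)|^{-2}$, and $(\mathrm{B}_1)$ follows.

\subsection{The symbols $(1+u)/2$}

\begin{proof}[Proof of Corollary \ref{C:inner}]
Here $|a|=|1-u|/2$, and \eqref{C} always holds. The function $G=1/(1-u)$ has positive real part, so the Taylor coefficients of $G\circ\varphi_\lambda$ are bounded by $2|G(\lambda)|$. Hence $\|G\circ\varphi_\lambda\|_{A^2_1}\lesssim|G(\lambda)|$. After a change of variables, this reads
\[
\int_\D|G(z)|^2\frac{\varrho(\lambda)^3}{|1-\overline\lambda z|^6}\,dA_1(z)\lesssim|G(\lambda)|^2.
\]
With $\lambda=z_I$ we get $\int_{S(I)}|a|^{-2}dA_1\lesssim|I|^3|a(z_I)|^{-2}$. In particular, the weight in the statement is integrable, and $(\mathrm{B}_1)$ holds as soon as
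\begin{equation}\label{E:last}
\av{|a|^2}{I}\lesssim|a(z_I)|^2.
\end{equation}
By Lemma \ref{L:Ainfty}, \eqref{E:last} is true if $|a|^2\in A_\infty$. The equivalence now follows from Corollary \ref{C:symbols}.

Suppose that $u$ is one-component, that is, $\{|u|<\varepsilon\}$ is connected for some $\varepsilon\in(0,1)$. By \cite[Theorem 1.2]{Aleksandrov}, $\|k^u_\lambda\|_\infty\lesssim\|k^u_\lambda\|_2^2$ for $\lambda\in\D$. Taking $\lambda=z_I$, we find that for a.e.\ $\zeta\in I$,
\[
|u(\zeta)-u(z_I)|=|1-\overline{u(z_I)}u(\zeta)|\lesssim1-|u(z_I)|\leq|1-u(z_I)|.
\]
This gives \eqref{E:last}, hence $(\mathrm{B}_1)$, and hence $|1-u|^2\in A_\infty$.
\end{proof}

\subsection{The role of the order}
Let $\alpha>0$, let $a=2^{-\alpha-1}(1-z)^\alpha$, and let $b$ be outer with $|b|^2=1-|a|^2$ on $\T$. Then \eqref{C} holds. Spaces of this kind were described by other means in \cite{LN}.

If $|1-z_I|$ exceeds a large multiple of $|I|$, then $|a|\asymp|a(z_I)|$ on $I$ and on $S(I)$, and the quantity in \eqref{B} is bounded. For the other arcs, $\int_I|a|^2dm\lesssim|I|^{2\alpha+1}$. If $\alpha<n+1/2$, they also satisfy
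\[
\int_{S(I)}\frac{dA_{2n-1}}{|a|^2}\lesssim\int_{S(I)}|1-z|^{2n-1-2\alpha}dA\lesssim|I|^{2n+1-2\alpha}.
\]
If $\alpha\geq n+1/2$, the integral of $|a|^{-2}dA_{2n-1}$ over $\Gamma(1)$ diverges. Thus $\Hb$ is a space $\Dn$ if and only if $\alpha<n+1/2$, and each order produces new spaces.

On the other hand, $V_\mu(r)\lesssim(1-r)^{-2}$ for every finite $\mu$, so Theorem \ref{T:known} excludes superharmonic weights when $\alpha>1$. For $1<\alpha<3/2$, therefore, $\Hb$ is a weighted Dirichlet space of order one, but not for any superharmonic weight. This contrasts with the isometric problem, in which the weight is necessarily superharmonic \cite{MR}.

If instead $a=\frac12\exp(-(1-z)^{-1/2})$, then \eqref{C} still holds, but $\log a$ is not a Bloch function. By Lemma \ref{L:Ainfty} and Corollary \ref{C:symbols}, $\Hb$ is not of the form $\Dn$ for any $n$ and $\nu$.

\subsection{Optimality of condition \eqref{S}}\label{SS:lattice}
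We close by showing that the corona condition and the test on Cauchy kernels do not suffice for general measures.

\begin{proposition}
Let $b=(1+z)/2$. There is a finite measure $\nu$ on $\D$ such that $\|c_\lambda\|_{\Hb}\asymp\|c_\lambda\|_{\mathcal{D}^1(\nu)}$ for $\lambda\in\D$, but $\Hb\neq\mathcal{D}^1(\nu)$.
\end{proposition}

\begin{proof}
Here $a=(1-z)/2$, and \eqref{C} and $(\mathrm{B}_1)$ hold. Let $Z\subset\D$ be the image of $\{2^j(qk+i)\colon j,k\in\mathbb{Z}\}$ under a conformal map of the upper half-plane onto $\D$ which sends $\infty$ to $1$. By a theorem of Seip \cite{Seip}, $Z$ is an interpolating set for $A^2_1$ when $q$ is large enough. Fix such a $q$. Then some $F\in A^2_1$ of norm one vanishes on $Z$. Put
\[
\nu=\sum_{z\in Z}\frac{\varrho(z)^3}{|a(z)|^2}\,\delta_z.
\]
The set $Z$ is hyperbolically separated, and every point of $\D$ is within a bounded hyperbolic distance of it. Hence $\int v\,d\nu\asymp\int v|a|^{-2}dA_1$ for regular $v$, with constants depending on $v$ only through its regularity constant. The choice $v=1$ shows that $\nu$ is finite. The choice $v=|c_\lambda|^4$, together with \eqref{E:norm}, shows that the two norms of $c_\lambda$ are comparable.

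Let $\psi_k$ be the automorphism of $\D$ which corresponds to multiplication by $2^k$. It preserves $Z$, and $\psi_k\to1$ pointwise as $k\to\infty$. The functions $F_k=(F\circ\psi_{-k})(\psi_{-k}')^{3/2}$ have norm one in $A^2_1$ and vanish on $Z$. By dominated convergence,
\[
\int_\D|F_k|^2|a|^2\,d\tn=\int_\D|F|^2|a\circ\psi_k|^2\,dA_1\longrightarrow0.
\]
So \eqref{S} fails, and $\Hb\neq\mathcal{D}^1(\nu)$ by Theorem \ref{T:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDL} The work cited in \cite{Luo} as reference [2] (citation key BDL). It was not consulted directly; its Theorem 1.3 and Lemma 3.1 are quoted from \cite{Luo}. No proof in the present paper depends on it.
\end{thebibliography}

\end{document}
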